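\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\LL}{{\mathscr L}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Su}{{\mathcal S}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\bdel}{{\boldsymbol \delta}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\res}{\mathbin{\vrule height 7pt width .5pt depth 0pt\vrule height .5pt width 6pt depth 0pt}}

\title{\Large\bf A SHORT ANALYSIS OF THE UNILATERAL GRADIENT FLOW\\ OF THE AMBROSIO-TORTORELLI FUNCTIONAL}
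\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Babadjian and Millot on unilateral minimizing movements of the Ambrosio-Tortorelli functional. For a fixed regularization parameter, it is enough to pass to the limit in the scheme starting from the initial time. The minimality of the phase field then gives the opposite energy inequality. As a result, the evolution has no time discontinuities and satisfies an energy identity, which had been left open. The Mumford-Shah limit and its growing crack are obtained from one application of the chain rule in $BV$.
\end{abstract}

\section{Introduction}

In the {\sc Mumford-Shah} model of image segmentation \cite{MS}, and in the theory of brittle fracture of {\sc Francfort \& Marigo} \cite{FM}, a function $u$ and a set $\Gamma$ containing its discontinuities are assigned the energy
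$$\E_*(u,\Gamma):=\frac12\int_\Om|\nabla u|^2\,dx+\HH^{N-1}(\Gamma)+\frac\beta2\int_\Om(u-g)^2\,dx\,.$$
When $\Gamma$ is a crack, it is not allowed to heal. Quasi-static evolutions under this constraint were constructed in \cite{FL,DMFT}, and parabolic ones by {\sc Chambolle \& Doveri} \cite{CD}. Following {\sc Ambrosio \& Tortorelli} \cite{AT}, one may replace $\Gamma$ by a phase field $\rho$ which is small near $\Gamma$ and close to $1$ elsewhere. Irreversibility then means that $\rho$ decreases in time, see \cite{G}. For the gradient flow without this constraint we refer to \cite{FP,Co,Ra}.

\vskip3pt

{\sc Babadjian \& Millot} \cite{BM} introduced an irreversible parabolic evolution for an Ambrosio-Tortorelli energy $\E_\e(u,\rho)$ with $p$-growth in $\nabla\rho$, $p>N$. Their {\it unilateral minimizing movements} are the limits of an implicit Euler scheme which penalizes the $L^2$-increments of $u$ and forces $\rho$ to decrease. They proved three main theorems. The first says that such a limit solves
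$$u'=\dive\big((\eta_\e+\rho^2)\nabla u\big)-\beta(u-g)\,,\qquad \E_\e(u(t),\rho(t))\le\E_\e(u(t),\sigma)\quad\text{for all }\sigma\le\rho(t)\,,$$
with Neumann conditions, and that it is strongly continuous and satisfies an energy inequality away from a countable set of times. The second identifies the limit as $\e\to0$: it solves a generalized heat equation, and its jumps lie in an increasing crack $\Gamma(t)$ which enters the energy inequality. The third says that unilateral minimizing movements are curves of maximal unilateral slope.

\vskip3pt

Our purpose is to prove all three theorems by simpler arguments. The first one (Theorem~\ref{thm1}) comes out in a stronger form. There are no exceptional times, and
\begin{equation}\label{introid}
\E_\e(u(t),\rho(t))+\int_s^t\|u'(r)\|^2_{L^2(\Om)}\,dr=\E_\e(u(s),\rho(s))\qquad\text{for all }0\le s\le t\,.
\end{equation}
This identity is left open in \cite{BM}, where jumps of the surface energy were expected, and we know of no later proof of it.

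In \cite{BM} the energy inequality is obtained by restarting the discrete estimate at time $s$, which requires convergence of the discrete energies at that time. This convergence is reached through the monotonicity of the surface energy, a second Euler scheme giving the monotonicity of the bulk energy, strong convergence first in time average and then pointwise, and the $\Gamma$-convergence of obstacle problems with a defect measure. None of these steps is needed here. We use the scheme only to get ``$\le$'' in \eqref{introid} for $s=0$, by the comparison argument of \cite{CD,BM}. The opposite inequality is a property of the limit system: it follows by using $\rho(r)$ as a competitor for $\rho(r-h)$ and averaging in $r$. The identity for $s=0$ gives it for all $s$ by subtraction, and the same comparison gives the continuity of $\rho$.

Deducing a lower energy estimate from minimality is a familiar idea for rate-independent problems, see \cite{G,DMFT}, and \cite{Ro} for solids with Kelvin-Voigt viscosity. The point here is that a dissipation controlling only the $L^2$-norm of $u'$ is enough, because $u$ is also $L^2$ in time with values in $H^2$. From the theory of damage we also borrow the shifted competitors of \cite{MR} and the use of uniform convexity for time regularity \cite{TM}.

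\vskip3pt

For the second theorem (Theorem~\ref{thm2}), the crack is built in \cite{BM} from the densities of a monotone family of limit measures, and the lower bound rests on Ambrosio's compactness theorem and on a relaxation result from \cite{BCS}. We take for $\Gamma(t)$ the union of the earlier jump sets, as in \cite{FL,G}. Irreversibility enters only through the remark that $\rho_\e(t)$ is an admissible phase field for $u_\e(s)$ whenever $s\le t$. Compactness, convergence of the gradients and the sharp bound on the crack then follow from a single lemma. It is proved from the chain rule, by adapting the device with which {\sc Alberti \& Mantegazza} \cite{AM} proved compactness in $SBV$. For the third theorem (Theorem~\ref{thm3}) we use a shortened form of the slope estimate of \cite{BM}.

\vskip5pt

Section~\ref{sec2} fixes the setting and lists the textbook results that we use. The scheme is described in Section~\ref{sec3}. The three theorems are stated and proved in Sections~\ref{sec4}, \ref{sec5} and~\ref{sec6}. An appendix contains a short proof of the required $H^2$-estimate. No result of \cite{BM} is assumed.

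\section{Preliminaries}\label{sec2}

\noindent{\bf\it Notations.} In the whole paper $N\ge2$, $p>N$, $\beta>0$, and $\Om\subset\RR^N$ is a bounded open set with Lipschitz boundary. We fix $g\in L^\infty(\Om)$ and $u_0\in H^1(\Om)\cap L^\infty(\Om)$, and set $M:=\max\{\|u_0\|_{L^\infty},\|g\|_{L^\infty}\}$. The norm and scalar product of $L^2(\Om)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|w\|^2_{H^1}:=\|w\|^2+\|\nabla w\|^2$. We write $A\,\widetilde\subset\,B$ if $\HH^{N-1}(A\setminus B)=0$.

The class $AC^2([0,+\infty);L^2(\Om))$ consists of the maps $u(t)=u(0)+\int_0^tu'(r)\,dr$ with $u'\in L^2(0,+\infty;L^2(\Om))$. All our curves take values in separable reflexive spaces. Their strong measurability follows from Pettis' theorem and will not be discussed further.

\vskip8pt

\noindent{\bf\it Sobolev spaces.} The imbedding $W^{1,p}(\Om)\subset\C^0(\overline\Om)$ is compact. The H\"older and Gagliardo-Nirenberg inequalities give
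\begin{equation}\label{GN}
\|bz\|\le C\|b\|_{L^p}\|z\|_{H^1}^{N/p}\|z\|^{1-N/p}\qquad\text{for }b\in L^p(\Om),\ z\in H^1(\Om)\,.
\end{equation}
Suppose that $\partial\Om$ is $\C^{1,1}$, and let $H^2_\nu:=\{w\in H^2(\Om):\partial w/\partial\nu=0\text{ on }\partial\Om\}$. We use two classical facts.
\begin{itemize}
\item[(F1)] For $\lambda>0$, the operator $\lambda-\Delta:H^2_\nu\to L^2(\Om)$ is an isomorphism \cite[Section~2.4.2]{Gr}.
\item[(F2)] $L^2(0,T;H^2_\nu)\cap H^1(0,T;L^2(\Om))\subset\C^0([0,T];H^1(\Om))$ \cite[Chapter~1, Theorem~3.1]{LM}.
\end{itemize}
If $w\in H^2_\nu$ and $a\in W^{1,p}(\Om)$, then by \eqref{GN} and Green's formula
\begin{equation}\label{green}
\|\dive(a\nabla w)\|\le C\|a\|_{W^{1,p}}\|w\|_{H^2}\,,\qquad\int_\Om a\nabla w\cdot\nabla\varphi\,dx=-\langle\dive(a\nabla w),\varphi\rangle\quad\text{for }\varphi\in H^1(\Om)\,.
\end{equation}

\vskip5pt

\noindent{\bf\it Functions of bounded variation.} For $w\in BV(\Om)$ we denote by $\tilde w$ the approximate limit, by $\nabla w$ the approximate gradient and by $D^cw$ the Cantor part of $Dw$. The jump set $J_w$ is a countably $\HH^{N-1}$-rectifiable Borel set, with normal $\nu_w$ and traces $w^+\ne w^-$. If $\theta\in\C^1(\RR)$ is Lipschitz, the chain rule \cite[Theorem~3.96]{AFP} reads
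\begin{equation}\label{chain}
D\theta(w)=\theta'(\tilde w)\big(\nabla w\,\LL^N+D^cw\big)+\big(\theta(w^+)-\theta(w^-)\big)\nu_w\,\HH^{N-1}\res J_w\,,
\end{equation}
and the two terms on the right are mutually singular. The space $SBV^2(\Om)$ is made of the $w\in BV(\Om)\cap L^2(\Om)$ with $D^cw=0$, $\nabla w\in L^2$ and $\HH^{N-1}(J_w)<\infty$.

We need two elementary remarks on Radon measures in $\Om$. If $|\lambda_n|\le\mu_n$, and $\lambda_n\wto\lambda$, $\mu_n\wto\mu$ weakly*, then $|\lambda|\le\mu$. Next, for Borel sets $A_j$,
\begin{equation}\label{union}
\HH^{N-1}\res A_j\le\mu\ \text{ for all }j\in\mathbb N\quad\Longrightarrow\quad\HH^{N-1}\res{\textstyle\bigcup_j}A_j\le\mu\,,
\end{equation}
as one sees by replacing $A_j$ with $A_j\setminus\bigcup_{i<j}A_i$.

\vskip8pt

\noindent{\bf\it The Ambrosio-Tortorelli functional.} Let $\e>0$, $\eta_\e\in(0,1)$, $p':=p/(p-1)$ and $\alpha:=(p/2)^{p'}$. For $(u,\rho)\in H^1(\Om)\times W^{1,p}(\Om)$ we set
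$$\E_\e(u,\rho):=\frac12\int_\Om(\eta_\e+\rho^2)|\nabla u|^2\,dx+\frac\beta2\|u-g\|^2+\Su_\e(\rho)\,,$$
where
$$\Su_\e(\rho):=\int_\Om s_\e(\rho)\,dx\,,\qquad s_\e(\rho):=\frac{\e^{p-1}}p|\nabla\rho|^p+\frac\alpha{p'\e}|1-\rho|^p\,.$$
For other pairs in $L^2(\Om)\times L^p(\Om)$ we put $\E_\e:=+\infty$. Since $\E_\e$ is quadratic in $u$,
\begin{equation}\label{expand}
\E_\e(u+\varphi,\rho)=\E_\e(u,\rho)+\partial_u\E_\e(u,\rho)[\varphi]+Q_\rho(\varphi)\qquad\text{for }\varphi\in H^1(\Om)\,,
\end{equation}
with
$$\partial_u\E_\e(u,\rho)[\varphi]:=\int_\Om(\eta_\e+\rho^2)\nabla u\cdot\nabla\varphi\,dx+\beta\langle u-g,\varphi\rangle\,.$$
Here $Q_\rho\ge0$, and $Q_\rho(\varphi)\le\kappa\|\varphi\|^2_{H^1}$ with $\kappa:=1+\beta$ when $0\le\rho\le1$.

If $(u_k,\rho_k)\wto(u,\rho)$ weakly in $H^1(\Om)\times W^{1,p}(\Om)$, then $\rho_k\to\rho$ uniformly. Hence $\partial_u\E_\e(u_k,\rho_k)[\varphi]\to\partial_u\E_\e(u,\rho)[\varphi]$ for every $\varphi$, and
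\begin{equation}\label{lsc}
\int_\Om b|\nabla u|^2\,dx\le\liminf_{k\to\infty}\int_\Om b_k|\nabla u_k|^2\,dx\qquad\text{whenever }b_k\to b\ge0\text{ uniformly}\,.
\end{equation}
In particular $\E_\e$ is sequentially weakly lower semicontinuous.

We call $(u,\rho)\in H^1(\Om)\times W^{1,p}(\Om)$ {\it stable} if $\rho\ge0$ and $\E_\e(u,\rho)\le\E_\e(u,\sigma)$ for all $\sigma\in W^{1,p}(\Om)$ with $\sigma\le\rho$.

\begin{lemma}\label{stable}
(a) A weak limit in $H^1(\Om)\times W^{1,p}(\Om)$ of a sequence of stable pairs is stable.

(b) There is $c=c(\e,p)>0$ such that, for every stable pair $(u,\rho)$ and every $\sigma\in W^{1,p}(\Om)$ with $\sigma\le\rho$,
$$\E_\e(u,\rho)+c\|\rho-\sigma\|^p_{W^{1,p}}\le\E_\e(u,\sigma)\,.$$
\end{lemma}

\begin{proof}
(a) Let $(u_k,\rho_k)\wto(u,\rho)$ and $\sigma\le\rho$. We may assume $\sigma\ge0$, because taking the positive part does not increase $\E_\e(u,\cdot)$. The function $\sigma_k:=\sigma-\|\rho_k-\rho\|_{L^\infty}$ lies below $\rho_k$, so that
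$$\Su_\e(\rho_k)+\frac12\int_\Om(\rho_k^2-\sigma_k^2)|\nabla u_k|^2\,dx\le\Su_\e(\sigma_k)\,.$$
Now $\Su_\e(\sigma_k)\to\Su_\e(\sigma)$, and $\rho_k^2-\sigma_k^2\to\rho^2-\sigma^2\ge0$ uniformly. By \eqref{lsc} and the lower semicontinuity of $\Su_\e$, we get $\E_\e(u,\rho)\le\E_\e(u,\sigma)$.

(b) As $p\ge2$, Clarkson's inequality $|\frac{x+y}2|^p+|\frac{x-y}2|^p\le\frac12(|x|^p+|y|^p)$ holds for vectors $x,y$. We apply it to both terms of $s_\e$ and use the convexity of $\rho\mapsto\rho^2$. Since $\frac{\rho+\sigma}2\le\rho$, this gives
$$\E_\e(u,\rho)\le\E_\e\Big(u,\frac{\rho+\sigma}2\Big)\le\frac12\E_\e(u,\rho)+\frac12\E_\e(u,\sigma)-\frac c2\|\rho-\sigma\|^p_{W^{1,p}}\,.\qedhere$$
\end{proof}

\section{Unilateral minimizing movements}\label{sec3}

\subsection{The Euler scheme}

Let $\rho_0^\e$ be the minimizer of the strictly convex functional $\E_\e(u_0,\cdot)$ on $W^{1,p}(\Om)$, and put $E_0:=\E_\e(u_0,\rho_0^\e)$. A {\it partition} $\bdel$ is a sequence of times $0=t^0<t^1<\dots$ tending to $+\infty$, whose steps $\delta^i:=t^i-t^{i-1}$ satisfy $|\bdel|:=\sup_i\delta^i<\infty$. Starting from $(u^0,\rho^0):=(u_0,\rho_0^\e)$, one chooses for $i\ge1$
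\begin{equation}\label{scheme}
(u^i,\rho^i)\in\operatorname{argmin}\Big\{\E_\e(u,\rho)+\frac1{2\delta^i}\|u-u^{i-1}\|^2:(u,\rho)\in H^1(\Om)\times W^{1,p}(\Om),\ \rho\le\rho^{i-1}\Big\}\,.
\end{equation}
Minimizers exist by the direct method. Truncation shows inductively that $|u^i|\le M$ and $0\le\rho^i\le1$, and every $(u^i,\rho^i)$, $i\ge0$, is stable.

We use \eqref{scheme} in only two further ways. Let $\varphi\in H^1(\Om)$. The Euler-Lagrange equation in $u$ is
\begin{equation}\label{EL}
\Big\langle\frac{u^i-u^{i-1}}{\delta^i},\varphi\Big\rangle+\partial_u\E_\e(u^i,\rho^i)[\varphi]=0\,,
\end{equation}
and comparison with $(u^{i-1}+\delta^i\varphi,\rho^{i-1})$ gives, by \eqref{expand},
\begin{multline}\label{comp}
\frac{\E_\e(u^i,\rho^i)-\E_\e(u^{i-1},\rho^{i-1})}{\delta^i}+\frac12\Big\|\frac{u^i-u^{i-1}}{\delta^i}\Big\|^2\\
\le\partial_u\E_\e(u^{i-1},\rho^{i-1})[\varphi]+\frac12\|\varphi\|^2+\kappa|\bdel|\,\|\varphi\|^2_{H^1}\,.
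\end{multline}

\subsection{Discrete trajectories and their limits}

The {\it discrete trajectory} $(u_\bdel,\rho_\bdel)$ equals $(u_0,\rho_0^\e)$ at $t=0$ and $(u^i,\rho^i)$ on $(t^{i-1},t^i]$. Let $v_\bdel$ be the continuous piecewise affine function with $v_\bdel(t^i)=u^i$. Taking $\varphi=0$ in \eqref{comp} we find
\begin{equation}\label{apriori}
\sup_{i\ge0}\E_\e(u^i,\rho^i)\le E_0\,,\qquad\int_0^{+\infty}\|v_\bdel'\|^2\,dr\le2E_0\,,\qquad\|v_\bdel(t)-v_\bdel(s)\|^2\le2E_0|t-s|\,.
\end{equation}
Thus all iterates lie in a bounded subset of $H^1(\Om)\times W^{1,p}(\Om)$ which does not depend on $\bdel$.

\begin{definition}[\cite{BM}]
The set $GUMM(u_0,\rho_0^\e)$ of {\it (generalized) unilateral minimizing movements} consists of the curves $(u,\rho)$ for which there are partitions $\bdel_k$ with $|\bdel_k|\to0$, and corresponding discrete trajectories $(u_k,\rho_k)$, such that $(u_k(t),\rho_k(t))\to(u(t),\rho(t))$ in $L^2(\Om)\times L^p(\Om)$ for every $t\ge0$.
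\end{definition}

\begin{remark}
This set is not empty. Take any discrete trajectories with $|\bdel_k|\to0$. By Helly's theorem, along a subsequence the monotone functions $m_k(t):=\int_\Om\rho_k(t)\,dx$ converge pointwise to some $m$. A diagonal extraction makes $(u_k(t),\rho_k(t))$ converge in $L^2(\Om)\times L^p(\Om)$ on a countable dense set of times containing the discontinuities of $m$. At all other times the sequence is Cauchy, because
$$\|u_k(t)-u_k(s)\|^2\le2E_0(|t-s|+|\bdel_k|)\,,\qquad\|\rho_k(t)-\rho_k(s)\|^p_{L^p}\le|m_k(t)-m_k(s)|\,.$$
\end{remark}

\section{Evolution laws and the energy identity}\label{sec4}

In this section $\e$ is fixed. The following statement contains the first main theorem of \cite{BM}. There, {\it (i)} is obtained outside a countable set, {\it (ii)} is an inequality for $s$ outside that set, and the ratios of consecutive time steps are assumed to be bounded. (The authors indicate that this assumption can be lifted using De Giorgi interpolations.)

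\begin{theorem}\label{thm1}
Suppose that $\partial\Om$ is $\C^{1,1}$, and let $(u,\rho)\in GUMM(u_0,\rho_0^\e)$. Then
\begin{gather*}
u\in AC^2([0,+\infty);L^2(\Om))\cap L^\infty(0,+\infty;H^1(\Om))\cap L^2_{\rm loc}([0,+\infty);H^2(\Om))\,,\\
\rho\in L^\infty(0,+\infty;W^{1,p}(\Om))\,,\qquad0\le\rho(t)\le\rho(s)\le1\ \text{ for }0\le s\le t\,,
\end{gather*}
and
\begin{equation}\label{heat}
\begin{cases}
u'=\dive\big((\eta_\e+\rho^2)\nabla u\big)-\beta(u-g)&\text{in }L^2(0,+\infty;L^2(\Om))\,,\\
\partial u/\partial\nu=0&\text{in }L^2(0,+\infty;H^{1/2}(\partial\Om))\,,\\
(u(0),\rho(0))=(u_0,\rho_0^\e)\,.
\end{cases}
\end{equation}
For every $t\ge0$, one has $\E_\e(u(t),\rho(t))\le\E_\e(u(t),\sigma)$ for all $\sigma\in W^{1,p}(\Om)$ with $\sigma\le\rho(t)$. Furthermore,
\begin{itemize}
\item[(i)] $(u,\rho):[0,+\infty)\to H^1(\Om)\times W^{1,p}(\Om)$ is strongly continuous;
\item[(ii)] for all $0\le s\le t$,
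$$\E_\e(u(t),\rho(t))+\int_s^t\|u'(r)\|^2\,dr=\E_\e(u(s),\rho(s))\,.$$
\end{itemize}
In particular, the energy is non-increasing and has finite pointwise variation on $[0,+\infty)$.
\end{theorem}

We first pass to the limit in the scheme, using weak convergence only. This part holds in any Lipschitz domain, and it is all that Section~\ref{sec5} requires. The rest of the theorem is then deduced from the limit system.

\subsection{Passing to the limit in the scheme}

\begin{proposition}\label{limit}
Let $(u,\rho)\in GUMM(u_0,\rho_0^\e)$. Then $(u,\rho)$ is a bounded curve in $H^1(\Om)\times W^{1,p}(\Om)$ starting from $(u_0,\rho_0^\e)$. For $0\le s\le t$ we have $|u(t)|\le M$ and $0\le\rho(t)\le\rho(s)\le1$, and $(u(t),\rho(t))$ is stable. Moreover $u\in AC^2([0,+\infty);L^2(\Om))$, and
\begin{gather}
\langle u'(t),\varphi\rangle+\partial_u\E_\e(u(t),\rho(t))[\varphi]=0\qquad\text{for a.e. $t$ and all }\varphi\in H^1(\Om)\,,\label{weak}\\
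\E_\e(u(t),\rho(t))+\int_0^t\|u'\|^2\,dr\le E_0\qquad\text{for all }t\ge0\,.\label{upper}
\end{gather}
\end{proposition}

\begin{proof}
{\it Step 1.} Let $(u_k,\rho_k)$ be discrete trajectories converging to $(u,\rho)$, and $v_k:=v_{\bdel_k}$. By \eqref{apriori}, $(u_k(t),\rho_k(t))\wto(u(t),\rho(t))$ weakly in $H^1(\Om)\times W^{1,p}(\Om)$ for every $t$. The bounds, the monotonicity and the initial values pass to the limit, and so does stability, by Lemma~\ref{stable}(a).

Again by \eqref{apriori}, $v_k(t)\to u(t)$ in $L^2(\Om)$ for every $t$, and $v_k'$ is bounded in $L^2(0,+\infty;L^2(\Om))$. Hence $u\in AC^2([0,+\infty);L^2(\Om))$ and $v_k'\wto u'$ weakly in $L^2(0,+\infty;L^2(\Om))$. Integrating \eqref{EL} gives
$$\langle v_k(t)-u_0,\varphi\rangle+\int_0^t\partial_u\E_\e(u_k,\rho_k)[\varphi]\,dr=0\,.$$
We let $k\to\infty$ by dominated convergence and differentiate in $t$. Since $H^1(\Om)$ is separable, this proves \eqref{weak}.

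\vskip3pt

\noindent{\it Step 2.} Let $(u_k^-,\rho_k^-)$ be equal to $(u_k^{i-1},\rho_k^{i-1})$ on $(t_k^{i-1},t_k^i]$. By \eqref{apriori}, $u_k^-(r)\to u(r)$ in $L^2(\Om)$ for all $r>0$. If $0<s<r$ and $|\bdel_k|<r-s$, then $\rho_k(r)\le\rho_k^-(r)\le\rho_k(s)$. Therefore
$$\limsup_{k\to\infty}\|\rho_k^-(r)-\rho(r)\|_{L^1}\le\int_\Om\rho(s)\,dx-\int_\Om\rho(r)\,dx\,.$$
The right-hand side tends to $0$ as $s\uparrow r$ at each continuity point $r$ of the monotone function $\int_\Om\rho(\cdot)\,dx$. So for a.e. $r$, $(u_k^-(r),\rho_k^-(r))\wto(u(r),\rho(r))$ weakly in $H^1(\Om)\times W^{1,p}(\Om)$.

\vskip3pt

\noindent{\it Step 3.} Fix $t>0$ and $\phi\in L^2(0,t;H^1(\Om))$, extended by zero after time $t$. Take $\varphi=\phi(r)$ in \eqref{comp}, integrate over $r\in(t_k^{i-1},t_k^i]$, and add over the intervals which meet $(0,t]$. This yields
$$\E_\e(u_k(t),\rho_k(t))+\frac12\int_0^t\|v_k'\|^2\,dr\le E_0+\int_0^t\Big(\partial_u\E_\e(u_k^-,\rho_k^-)[\phi]+\frac12\|\phi\|^2+\kappa|\bdel_k|\,\|\phi\|^2_{H^1}\Big)dr\,.$$
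We use lower semicontinuity on the left. On the right we use Step~2, dominated convergence and \eqref{weak}. We obtain
$$\E_\e(u(t),\rho(t))+\frac12\int_0^t\|u'\|^2\,dr\le E_0+\int_0^t\Big(-\langle u',\phi\rangle+\frac12\|\phi\|^2\Big)dr\,.$$
Letting $\phi\to u'$ in $L^2(0,t;L^2(\Om))$ gives \eqref{upper}.
\end{proof}

\subsection{The opposite inequality and time continuity}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We write $E(t):=\E_\e(u(t),\rho(t))$. In view of Proposition~\ref{limit}, it remains to prove the $H^2$-regularity, \eqref{heat}, {\it (i)} and {\it (ii)}.

\vskip3pt

\noindent{\it Step 1, Regularity of $u$.} By \eqref{weak}, for a.e. $t$ we may apply Lemma~\ref{elliptic} with $f=-u'(t)-\beta(u(t)-g)$. It gives $u(t)\in H^2_\nu$ and $\|u(t)\|_{H^2}\le C(1+\|u'(t)\|)$, with $C$ independent of $t$. Thus $u\in L^2(0,T;H^2_\nu)$ for all $T>0$, and \eqref{heat} follows from \eqref{green}. By (F2), $u$ is continuous with values in $H^1(\Om)$.

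\vskip3pt

\noindent{\it Step 2, Comparison of two times.} Let $0\le s\le t$. Since $(u(s),\rho(s))$ is stable and $\rho(t)\le\rho(s)$, Lemma~\ref{stable}(b) gives
\begin{equation}\label{key}
E(s)-E(t)+c\|\rho(s)-\rho(t)\|^p_{W^{1,p}}\le\E_\e(u(s),\rho(t))-\E_\e(u(t),\rho(t))\le C\|u(s)-u(t)\|_{H^1}\,.
\end{equation}
The last inequality comes from \eqref{expand} and the boundedness of $u$ in $H^1(\Om)$. In particular, for every $T>0$,
\begin{equation}\label{ends}
\liminf_{r\downarrow0}E(r)\ge E(0)\,,\qquad\limsup_{r\uparrow T}E(r)\le E(T)\,.
\end{equation}
If \eqref{weak} holds at time $t$, we can also expand the middle term of \eqref{key} by \eqref{expand}, which gives
\begin{equation}\label{key2}
E(s)-E(t)\le\langle u'(t),u(t)-u(s)\rangle+\kappa\|u(t)-u(s)\|^2_{H^1}\,.
\end{equation}

\vskip3pt

\noindent{\it Step 3, Energy identity.} Let $0<h<T$. Set $D_hu(r):=(u(r)-u(r-h))/h$ and $z:=u-\Delta u\in L^2(0,T;L^2(\Om))$. By Green's formula,
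$$\frac1h\|u(r)-u(r-h)\|^2_{H^1}=\langle D_hu(r),z(r)-z(r-h)\rangle\qquad\text{for a.e. }r\in(h,T)\,.$$
We take $(s,t)=(r-h,r)$ in \eqref{key2}, divide by $h$ and integrate over $r\in(h,T)$:
$$\frac1h\int_0^hE\,dr-\frac1h\int_{T-h}^TE\,dr\le\int_h^T\Big\langle D_hu(r),\,u'(r)+\kappa\big(z(r)-z(r-h)\big)\Big\rangle\,dr\,.$$
As $h\to0$, both $D_hu-u'$ and $z-z(\cdot-h)$ tend to zero in the norm of $L^2(h,T;L^2(\Om))$, by continuity of translations. Together with \eqref{ends}, this shows that
$$E(0)-E(T)\le\int_0^T\|u'\|^2\,dr\,.$$
By \eqref{upper}, equality holds for every $T$. Subtracting the identities for $T=s$ and $T=t$ proves {\it (ii)}.

\vskip3pt

\noindent{\it Step 4, Continuity of $\rho$.} We now know that $E(s)\ge E(t)$ for $s\le t$. So \eqref{key} gives $c\|\rho(s)-\rho(t)\|^p_{W^{1,p}}\le C\|u(s)-u(t)\|_{H^1}$, and {\it (i)} follows from Step~1.
\end{proof}

\begin{remark}
The monotonicity properties found in \cite{BM} are immediate consequences. For $s\le t$, the inequalities $\E_\e(u(s),\rho(s))\le\E_\e(u(s),\rho(t))$ and $\rho(t)^2\le\rho(s)^2$ give $\Su_\e(\rho(s))\le\Su_\e(\rho(t))$. By {\it (ii)}, the bulk energy $E(t)-\Su_\e(\rho(t))$ is then non-increasing.
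\end{remark}

\section{Asymptotics in the Mumford-Shah regime}\label{sec5}

We come to the second main theorem of \cite{BM}. Here $\Om$ is only Lipschitz and the partitions are arbitrary. Of the usual scaling $\eta_\e=o(\e)$ we only need $\eta_\e\to0$.

\begin{theorem}\label{thm2}
Let $\e_n\downarrow0$ with $\eta_{\e_n}\to0$, and let $(u_n,\rho_n)\in GUMM(u_0,\rho_0^{\e_n})$. There are a subsequence and $u\in AC^2([0,+\infty);L^2(\Om))$ such that
\begin{equation}\label{conv}
\begin{cases}
(u_n(t),\rho_n(t))\to(u(t),1)&\text{strongly in $L^2(\Om)\times L^p(\Om)$ for every }t\ge0\,,\\
u_n'\wto u'&\text{weakly in }L^2(0,+\infty;L^2(\Om))\,.
\end{cases}
\end{equation}
For every $t\ge0$, $u(t)\in SBV^2(\Om)$ and $\|u(t)\|_{L^\infty}\le M$. Moreover $\nabla u\in L^\infty(0,+\infty;L^2(\Om;\RR^N))$ and
\begin{equation}\label{limheat}
\begin{cases}
u'=\dive(\nabla u)-\beta(u-g)&\text{in }L^2(0,+\infty;L^2(\Om))\,,\\
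\nabla u\cdot\nu=0&\text{in }L^2(0,+\infty;H^{-1/2}(\partial\Om))\,,\\
u(0)=u_0\,.
\end{cases}
\end{equation}
The countably $\HH^{N-1}$-rectifiable sets $\Gamma(t):=\bigcup_{s\in\QQ\cap[0,t]}J_{u(s)}\subset\Om$ satisfy
\begin{itemize}
\item[(i)] $\Gamma(s)\subset\Gamma(t)$ for $0\le s\le t$;
\item[(ii)] $J_{u(t)}\,\widetilde\subset\,\Gamma(t)$ for all $t\ge0$;
\item[(iii)] for all $t\ge0$,
$$\E_*(u(t),\Gamma(t))+\int_0^t\|u'(r)\|^2\,dr\le\frac12\|\nabla u_0\|^2+\frac\beta2\|u_0-g\|^2\,.$$
\end{itemize}
\end{theorem}

The proof combines Proposition~\ref{limit} with a static lemma, which we establish first.

\subsection{A lower bound from the chain rule}

\begin{lemma}\label{static}
Let $\e_n\to0$, and let $(w_n,\sigma_n)\in H^1(\Om)\times W^{1,p}(\Om)$ satisfy $|w_n|\le M$, $0\le\sigma_n\le1$ and
$$\sup_n\big(\|\sigma_n\nabla w_n\|+\Su_{\e_n}(\sigma_n)\big)<\infty\,.$$
Then $\sigma_n\to1$ in $L^p(\Om)$, and $\{w_n\}$ is relatively compact in $L^2(\Om)$. If $w_n\to w$ in $L^2(\Om)$, then $w\in SBV^2(\Om)$, $\sigma_n\nabla w_n\wto\nabla w$ weakly in $L^2(\Om;\RR^N)$, and
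$$\HH^{N-1}\res J_w\le\mu$$
for every weak* limit point $\mu$ of the measures $s_{\e_n}(\sigma_n)\LL^N$ in $\Om$.
\end{lemma}

\begin{proof}
{\it Step 1, Compactness.} We have $\|1-\sigma_n\|^p_{L^p}\le C\e_n$. Set $\psi_n:=1-(1-\sigma_n)^p$. Then $\psi_n\to1$ in $L^1(\Om)$ and $0\le\psi_n\le p\sigma_n$. By Young's inequality and the choice of $\alpha$,
$$|\nabla\psi_n|=p(1-\sigma_n)^{p-1}|\nabla\sigma_n|\le2s_{\e_n}(\sigma_n)\,.$$
For $\theta\in\C^1(\RR)$,
\begin{equation}\label{product}
\nabla\big(\psi_n\theta(w_n)\big)-\psi_n\theta'(w_n)\nabla w_n=\theta(w_n)\nabla\psi_n\,.
\end{equation}
With $\theta(\tau)=\tau$ we see that $\psi_nw_n$ is bounded in $W^{1,1}(\Om)$. Since $|w_n|\le M$ and $\psi_n\to1$, the sequence $\{w_n\}$ is relatively compact in $L^2(\Om)$ and its limit points belong to $BV(\Om)$.

\vskip3pt

\noindent{\it Step 2, The limit inequality.} Let $w_n\to w$ in $L^2(\Om)$. Consider any subsequence along which $s_{\e_n}(\sigma_n)\LL^N\wto\mu$ weakly*, $\sigma_n\nabla w_n\wto G$ weakly in $L^2$, and $(w_n,\sigma_n)\to(w,1)$ a.e. Every subsequence has a further subsequence of this kind. Let $\theta\in\C^1(\RR)$ be Lipschitz with $|\theta|\le1$. The ratio $\psi_n/\sigma_n$, set equal to $p$ where $\sigma_n=0$, is bounded and tends to $1$ a.e. Hence $\psi_n\theta'(w_n)\nabla w_n\wto\theta'(w)G$ weakly in $L^2$, and \eqref{product} gives in the limit
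$$\big|D\theta(w)-\theta'(w)G\,\LL^N\big|\le2\mu\,.$$
Put $m:=(\nabla w-G)\LL^N+D^cw$. By the chain rule \eqref{chain}, the last inequality becomes
\begin{equation}\label{theta}
|\theta'(\tilde w)|\,|m|+|\theta(w^+)-\theta(w^-)|\,\HH^{N-1}\res J_w\le2\mu\,.
\end{equation}

\vskip3pt

\noindent{\it Step 3, Choice of $\theta$.} Take $\theta(\tau)=\sin(k\tau)$ and $\theta(\tau)=\cos(k\tau)$ in \eqref{theta}, and add. Since $|\sin|+|\cos|\ge1$, we get $k|m|\le4\mu$ for every $k>0$. Thus $m=0$, that is, $G=\nabla w$ and $D^cw=0$. In particular the whole sequence $\sigma_n\nabla w_n$ converges weakly to $\nabla w$.

Next, for $q\in\QQ$, let $J^q$ be the part of $J_w$ where $q$ lies strictly between $w^-$ and $w^+$. Take $\theta(\tau)=\tanh(k(\tau-q))$ and let $k\to\infty$. On $J^q$ we have $|\theta(w^+)-\theta(w^-)|\to2$, so \eqref{theta} and Fatou's lemma give $\HH^{N-1}\res J^q\le\mu$. The sets $J^q$ cover $J_w$, and \eqref{union} yields $\HH^{N-1}\res J_w\le\mu$. As $\mu$ is finite, $w\in SBV^2(\Om)$.
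\end{proof}

\subsection{The limiting equation and the crack}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By \eqref{upper} and the minimality of $\rho_0^{\e_n}$, for all $t\ge0$,
\begin{equation}\label{bound}
\E_{\e_n}(u_n(t),\rho_n(t))+\int_0^t\|u_n'\|^2\,dr\le\E_{\e_n}(u_0,1)=\frac{1+\eta_{\e_n}}2\|\nabla u_0\|^2+\frac\beta2\|u_0-g\|^2\,.
\end{equation}

\noindent{\it Step 1, The equation.} By \eqref{bound}, the curves $u_n$ are equicontinuous in $L^2(\Om)$, and Lemma~\ref{static} applies to $(u_n(t),\rho_n(t))$ for each $t$. The Arzel\`a-Ascoli theorem provides a subsequence satisfying \eqref{conv}, with $u\in AC^2([0,+\infty);L^2(\Om))$, $u(0)=u_0$ and $|u(t)|\le M$. The lemma also shows that, for every $t$,
\begin{equation}\label{grad}
u(t)\in SBV^2(\Om)\,,\qquad\rho_n(t)\nabla u_n(t)\wto\nabla u(t)\ \text{ weakly in }L^2(\Om;\RR^N)\,.
\end{equation}
In particular $\nabla u\in L^\infty(0,+\infty;L^2(\Om;\RR^N))$.

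By \eqref{bound}, $\|\eta_{\e_n}\nabla u_n(t)\|\le C\sqrt{\eta_{\e_n}}$. Since $0\le\rho_n(t)\le1$ and $\rho_n(t)\to1$ in measure, \eqref{grad} implies that the fluxes $(\eta_{\e_n}+\rho_n^2(t))\nabla u_n(t)$ converge weakly in $L^2$ to $\nabla u(t)$. They are bounded in $L^2$ uniformly in $n$ and $t$. We integrate \eqref{weak} in time, pass to the limit by dominated convergence, and differentiate. This gives
$$\langle u'(t),\varphi\rangle+\int_\Om\nabla u(t)\cdot\nabla\varphi\,dx+\beta\langle u(t)-g,\varphi\rangle=0\qquad\text{for a.e. $t$ and all }\varphi\in H^1(\Om)\,,$$
which is \eqref{limheat}.

\vskip3pt

\noindent{\it Step 2, Proof of (i) and (iii).} Item {\it (i)} holds by definition. Fix $t\ge0$, and let $\mu$ be a weak* limit point of $s_{\e_n}(\rho_n(t))\LL^N$ with $\mu(\Om)\le\liminf_n\Su_{\e_n}(\rho_n(t))$. For $s\le t$, irreversibility gives
$$\|\rho_n(t)\nabla u_n(s)\|\le\|\rho_n(s)\nabla u_n(s)\|\le C\,.$$
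So Lemma~\ref{static} applies to $(w_n,\sigma_n)=(u_n(s),\rho_n(t))$, and $\HH^{N-1}\res J_{u(s)}\le\mu$. The measure $\mu$ does not depend on $s$. By \eqref{union},
$$\HH^{N-1}(\Gamma(t))\le\mu(\Om)\le\liminf_{n\to\infty}\Su_{\e_n}(\rho_n(t))\,.$$
The other terms on the left of \eqref{bound} are handled by \eqref{conv}, \eqref{grad} and weak lower semicontinuity. This proves {\it (iii)}.

\vskip3pt

\noindent{\it Step 3, Proof of (ii).} Choose $s_j\in\QQ\cap[0,t]$ with $s_j\to t$, and such that $\nabla u(s_j)$ converges weakly in $L^2$ to some $G$. Since $u(s_j)\in SBV^2(\Om)$ and $J_{u(s_j)}\subset\Gamma(t)$,
$$\big|Du(s_j)-\nabla u(s_j)\LL^N\big|\le2M\,\HH^{N-1}\res\Gamma(t)\,.$$
The right-hand side is a finite measure by Step~2, and $u(s_j)\to u(t)$ in $L^2(\Om)$. Hence $|Du(t)-G\LL^N|\le2M\,\HH^{N-1}\res\Gamma(t)$. On the Lebesgue negligible set $J_{u(t)}\setminus\Gamma(t)$ this gives
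$$\int_{J_{u(t)}\setminus\Gamma(t)}|u(t)^+-u(t)^-|\,d\HH^{N-1}=0\,,$$
and {\it (ii)} follows.
\end{proof}

\section{Curves of maximal unilateral slope}\label{sec6}

The following notions were introduced in \cite{BM}, on the model of \cite{DMT}.

\begin{definition}
The {\it unilateral slope} of $\E_\e$ at $(u,\rho)\in H^1(\Om)\times W^{1,p}(\Om)$ is
$$|\partial\E_\e|(u,\rho):=\limsup_{v\to u\text{ in }L^2(\Om)}\ \sup_{\sigma\in W^{1,p}(\Om),\ \sigma\le\rho}\frac{\big(\E_\e(u,\rho)-\E_\e(v,\sigma)\big)^+}{\|v-u\|}\,.$$
A pair $(u,\rho)$ with $u\in AC^2([0,+\infty);L^2(\Om))$ and $\rho$ non-increasing is a {\it curve of maximal unilateral slope} if $\E_\e(u(t),\rho(t))$ agrees a.e. with a non-increasing function $\lambda$ such that
$$\lambda'(t)\le-\frac12\|u'(t)\|^2-\frac12|\partial\E_\e|^2(u(t),\rho(t))\qquad\text{for a.e. }t\,.$$
\end{definition}

\begin{theorem}\label{thm3}
If $\partial\Om$ is $\C^{1,1}$, every $(u,\rho)\in GUMM(u_0,\rho_0^\e)$ is a curve of maximal unilateral slope.
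\end{theorem}

\begin{proof}
By Theorem~\ref{thm1}, $\lambda(t):=\E_\e(u(t),\rho(t))$ is non-increasing and $\lambda'=-\|u'\|^2$ a.e. It suffices to bound the slope by $\|u'(t)\|$ at each time $t$ where $u(t)\in H^2_\nu$ and the equation in \eqref{heat} holds. Fix such a time, and omit it from the notation. By \eqref{green}, the map
$$F:W^{1,p}(\Om)\to L^2(\Om)\,,\qquad F(\sigma):=-\dive\big((\eta_\e+\sigma^2)\nabla u\big)+\beta(u-g)\,,$$
is continuous and bounded on bounded sets, and $\partial_u\E_\e(u,\sigma)[\varphi]=\langle F(\sigma),\varphi\rangle$. Also $F(\rho)=-u'$.

Let $v_j\to u$ in $L^2(\Om)$ and $\sigma_j\le\rho$ satisfy $d_j:=\E_\e(u,\rho)-\E_\e(v_j,\sigma_j)>0$. Then $\{\sigma_j\}$ is bounded in $W^{1,p}(\Om)$. By Lemma~\ref{stable}(b) and \eqref{expand},
$$d_j+c\|\sigma_j-\rho\|^p_{W^{1,p}}\le\E_\e(u,\sigma_j)-\E_\e(v_j,\sigma_j)\le\|F(\sigma_j)\|\,\|v_j-u\|\,.$$
This shows first that $\sigma_j\to\rho$ in $W^{1,p}(\Om)$, and then that $\limsup_jd_j/\|v_j-u\|\le\|F(\rho)\|=\|u'\|$.
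\end{proof}

\appendix
\section{Appendix}

The following estimate is proved in \cite{BM} by a bootstrap in the spaces $W^{2,q}$. We obtain it by perturbation from the Neumann Laplacian in $L^2$.

\begin{lemma}\label{elliptic}
Suppose that $\partial\Om$ is $\C^{1,1}$. Let $\rho\in W^{1,p}(\Om)$ with $\|\nabla\rho\|_{L^p}\le R$, and set $a:=\eta_\e+\rho^2$. If $f\in L^2(\Om)$ and $u\in H^1(\Om)$ satisfy
$$\int_\Om a\nabla u\cdot\nabla\varphi\,dx=\langle f,\varphi\rangle\qquad\text{for all }\varphi\in H^1(\Om)\,,$$
then $u\in H^2_\nu$ and $\|u\|_{H^2}\le C(\|f\|+\|u\|)$, where $C$ depends only on $\Om$, $p$, $\eta_\e$ and $R$.
\end{lemma}

\begin{proof}
For $\lambda\ge1$, let $T_\lambda:=(\lambda-\Delta)^{-1}:L^2(\Om)\to H^2_\nu$. Testing the equation for $T_\lambda h$ with $T_\lambda h$ gives $\lambda\|T_\lambda h\|\le\|h\|$ and $\|\nabla T_\lambda h\|\le\lambda^{-1/2}\|h\|$. Then $\|(1-\Delta)T_\lambda h\|\le2\|h\|$, so (F1) yields $\|T_\lambda h\|_{H^2}\le C\|h\|$ uniformly in $\lambda$. The field $b:=\nabla a/a$ satisfies $\|b\|_{L^p}\le R/\sqrt{\eta_\e}$. By \eqref{GN},
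$$\|b\cdot\nabla T_\lambda h\|\le C\lambda^{-(p-N)/(2p)}\|h\|\,.$$
Fix $\lambda$ so large that the right-hand side is at most $\frac12\|h\|$. By the contraction principle there is $h\in L^2(\Om)$ with
$$h-b\cdot\nabla T_\lambda h=f/a+\lambda u\,,\qquad\|h\|\le2\|f/a+\lambda u\|\,.$$
Multiplying by $a$, we see that $w:=T_\lambda h\in H^2_\nu$ solves $\lambda aw-\dive(a\nabla w)=f+\lambda au$. By \eqref{green} and the equation for $u$, testing with $w-u$ gives
$$\int_\Om a\big(\lambda(w-u)^2+|\nabla(w-u)|^2\big)\,dx=0\,.$$
Hence $u=w$, and the estimate follows from $\|w\|_{H^2}\le C\|h\|$.
\end{proof}

\end{document}
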